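\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathcal D}
\newcommand{\Si}{\Sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\sc Prescribing the degenerations of 2-plane fields in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc abstract} {\bf A generic 2-plane field on a closed 4-manifold fails to be Engel along two surfaces $\Si_1$ and $\Si_2$, whose characteristic classes were found by Kazarian, Montgomery and Shapiro. We determine exactly which pairs of surfaces occur in a given homotopy class of plane fields, with no orientability assumption. Besides the characteristic classes there is one more condition, an adjunction equality on the components of $\Si_1$ which miss $\Si_2$. As a consequence, the existence of a 2-plane field with degree of nonholonomy three depends on the smooth structure of the manifold.}

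\section{Results and Background}

\subsection{Setting and Results.}

Let $\D$ be a 2-plane field on a closed connected 4-manifold $Q$, and put $N=TQ/\D$. Everything is smooth. Denote by $\D^j(q)$ the span at $q$ of the Lie brackets of at most $j$ sections of $\D$. The least $r$ with $\D^r=TQ$ everywhere is the {\sc degree of nonholonomy}. The field is {\sc Engel} where $\dim\D^2=3$ and $\dim\D^3=4$. It fails to be Engel on the {\sc degeneration locus} $\Si=\Si_1\cup\Si_2$, where
$$\Si_1=\{q:\dim\D^2(q)=2\},\qquad \Si_2=\{q:\dim\D^3(q)\le 3\}.$$
For a generic oriented $\D$ on an oriented $Q$, Kazarian, Montgomery and Shapiro \cite{KMS} proved that $\Si_1$ and $\Si$, suitably co-oriented, represent the Euler classes of $N$ and $\D^*$. We find the one remaining restriction on these loci and prove the converse.

The word ``generic'' refers to three transversality conditions, listed in \S1.3, which define an open dense set of fields. By Lemma \ref{generic}(ii), our results also hold for any dense diffeomorphism invariant subset of this set.

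\medskip
{\sc Definition.} Let $S_1,S_2\subset Q$ be closed embedded surfaces, possibly empty, disconnected or nonorientable. Put $S=S_1\cup S_2$ and $C=S_1\cap S_2$. The surfaces form a {\sc clean pair} if near each point of $C$ there are coordinates $(x,y_1,y_2,z)$ in which
$$S_1=\{y_1=y_2=0\},\qquad S_2=\{y_1=x=0\}.$$
A co-orientation of $S\setminus C$ is {\sc alternating} if in each such chart it is given by $\pm\, dy_1\wedge d(xy_2)$, with one sign for all four sheets. Equivalently, it reverses across $C$ on both surfaces and makes $S$ a cycle.

\begin{theorem}\label{oriented}
Let $\D_0$ be an oriented 2-plane field on an oriented $Q$, and let $N_0=TQ/\D_0$. Two subsets $S_1,S_2$ are the loci $\Si_1,\Si_2$ of a generic field homotopic to $\D_0$ if and only if they form a clean pair and there are a co-orientation $o_1$ of $S_1$ and an alternating co-orientation $o$ of $S\setminus C$ such that:
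\begin{itemize}
\item[(a)] $(S_1,o_1)$ represents $e(N_0)$;
\item[(b)] $(S,o)$ represents $e(\D_0)$;
\item[(c)] each component $F$ of $S_1$ which misses $S_2$ has $F\cdot F=\chi(F)$ if $o=o_1$ on $F$, and $F\cdot F=-\chi(F)$ if $o=-o_1$ on $F$.
\end{itemize}
\end{theorem}

{\sc Remark.} We orient $\D^*$ by dual bases, so that $e(\D^*)=e(\D)$. The theorem places no restriction on the genus or knotting of $S_2$, or of the components of $S_1$ which meet $S_2$. Only the two Euler classes of $\D_0$ enter.

\medskip
For the general case, write $\Z_V$ for the orientation system of a vector bundle $V$. In rank two it is unchanged by dualizing $V$ or tensoring $V$ with a line bundle. So the bundles
$$E_1=\Hom(\Lambda^2\D,N),\qquad E_2=\Hom(\D,\Lambda^2E_1)$$
have Euler classes in $H^2(Q;\Z_N)$ and $H^2(Q;\Z_\D)$. A {\sc $V$-co-orientation} of a surface with normal bundle $\nu$ is an isomorphism $\Z_\nu\cong\Z_V$ along it. The word ``alternating'' is then understood after locally orienting $V$. If a closed surface $F$ has both an $N$-co-orientation and a $\D$-co-orientation, then $\Z_N\cong\Z_\D$ along $F$, and this orients $TQ|_F\cong\D\oplus N$. The normal Euler number $F\cdot F\in\Z$ is therefore defined, even for nonorientable $F$.

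\begin{theorem}\label{general}
Let $\D_0$ be any 2-plane field on $Q$, with associated bundles $N_0,E_1,E_2$. Two subsets $S_1,S_2$ are the loci $\Si_1,\Si_2$ of a generic field homotopic to $\D_0$ if and only if they form a clean pair and there are an $N_0$-co-orientation $o_1$ of $S_1$ and an alternating $\D_0$-co-orientation $o$ of $S\setminus C$ such that:
\begin{itemize}
\item[(a)] $(S_1,o_1)$ represents $e(E_1)$;
\item[(b)] $(S,o)$ represents $e(E_2)$;
\item[(c)] each component $F$ of $S_1$ which misses $S_2$ has $F\cdot F=\chi(F)$, for the orientation of $TQ|_F$ given by $o_1$ and $o$.
\end{itemize}
\end{theorem}

We can now decide which parts of the degeneration locus are removable by a homotopy. In the rest of this subsection $Q$ and the plane fields are oriented.

\begin{corollary}\label{first}
Let $S_1$ be any closed oriented surface dual to $e(N_0)$. Let $C$ be a curve which meets every component of $S_1$ and divides $S_1$ into two subsurfaces with common boundary $C$. Then $\D_0$ is homotopic to a generic field with $\Si_1=S_1$ and $\Si_1\cap\Si_2=C$. In particular $\Si_1$ can be removed if and only if $e(N_0)=0$, and $\Si_1\cap\Si_2$ can always be made a single circle.
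\end{corollary}

This last circle cannot always be removed, although it is homologous to zero.

\begin{corollary}\label{disjoint}
The field $\D_0$ is homotopic to one with $\Si_1\cap\Si_2=\emptyset$ if and only if $e(N_0)$ is dual to an oriented surface each of whose components $F$ satisfies
$$\langle e(\D_0),F\rangle=\chi(F)=\pm F\cdot F.$$
For every such field, generic or not, $\Si_1$ is a surface and $\chi(\Si_1)=\chi(Q)$.
\end{corollary}

If $\chi(Q)>0$, such a field forces $Q$ to contain a sphere of square $\pm2$. So the two loci always intersect on a product of two surfaces of genus at least two.

Every homotopy class contains fields with degree of nonholonomy at most four (Lemma \ref{generic}), and degree three means $\Si_2=\emptyset$. Let $\sigma$ be the signature, and put $m_\pm=(2\chi(Q)\pm3\sigma(Q))/8$.

\begin{theorem}\label{three}
The manifold $Q$ carries an oriented 2-plane field with $\D^3=TQ$ if and only if $Q$ is spin and contains disjoint closed oriented surfaces $F_+,F_-$ such that $\chi(F_\pm)=2m_\pm$ and each component $F$ of $F_\pm$ has $F\cdot F=\pm\chi(F)$.

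When $m_+,m_-\ge0$, this holds if and only if $Q$ is spin, the $m_\pm$ are integers, and $Q$ contains $m_+$ spheres of square $2$ and $m_-$ spheres of square $-2$, all disjoint.
\end{theorem}

For instance, a K3 surface has $(m_+,m_-)=(0,12)$, and the exceptional curves of a Kummer surface supply the spheres.

\begin{corollary}\label{exotic}
A symplectic $Q$ with $b^+>1$ and $c_1^2>0$ carries no oriented 2-plane field with $\D^3=TQ$. For every odd $n\ge11$, the manifold $\#_n(S^2\times S^2)$ carries such a field, while some smooth manifold homeomorphic to it carries none.
\end{corollary}

\subsection{Earlier work}

The local theory, including the way the two surfaces meet, is due to Zhitomirskii \cite{Zh}. The sections $\delta_1,\delta_2$ used below, the alternating co-orientation, and the necessity of (a) and (b) in Theorem \ref{oriented} come from \cite{KMS}. That paper also treats the nonorientable case mod 2, and Kazarian and Shapiro \cite{KS} extended the mod 2 formulae to other ranks and dimensions.

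The two problems posed in \cite{KMS} concern an empty locus, and both have been solved. Vogel \cite{V} constructed Engel structures on all parallelizable 4-manifolds. Casals, P\'erez, del Pino and Presas \cite{CPPP} did so in every formal homotopy class, which gives the case $S=\emptyset$ of Theorem \ref{general}. Del Pino and Vogel \cite{PV} then proved a relative theorem, on which we rely to fill in the complement of $S$. What is added here is condition (c), the construction of the field near $S$, and the applications.

The model for Theorem \ref{general} is Eliashberg's theorem on maps with prescribed folds \cite{E}. Corollary \ref{exotic} has a precedent in the work of Saeki and Sakuma on special generic maps \cite{SS}.

\subsection{Local properties of 2-plane fields}

Choose a local frame $X_1,X_2$ of $\D$, use $X_1\wedge X_2$ to identify $E_1$ with $N$, and put $Y=[X_1,X_2]$. Set
$$\delta_1=Y \bmod\D,\qquad A(X_i)=[X_i,Y]\bmod\D,\qquad \delta_2(v)=\delta_1\wedge A(v).$$
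A change of frame alters the map $A:\D\to E_1$ only by a multiple of $\delta_1$. So $\delta_1$ and $\delta_2$ are global sections of $E_1$ and $E_2$, with zero sets $\Si_1$ and $\Si$. On $\Si_1$ we have $A=d\delta_1|_\D$, and hence
\begin{equation}\label{deriv}
d\delta_2(n)(v)=d\delta_1(n)\wedge d\delta_1(v),\qquad n\in TQ,\ v\in\D.
\end{equation}
Also $\Si_1\cap\Si_2$ is the zero set of $\det A$ on $\Si_1$.

\medskip
{\sc Definition.} The field $\D$ is {\sc generic} if
\begin{itemize}
\item[(G1)] $\delta_1$ vanishes transversally;
\item[(G2)] $\det A|_{\Si_1}$ vanishes transversally;
\item[(G3)] $\delta_2$ vanishes transversally on $Q\setminus\Si_1$.
\end{itemize}
A section of a rank two bundle {\sc cuts out} a clean pair if its zero set is $S$, it is transverse along $S\setminus C$, and near each point of $C$ it equals $(y_1,xy_2)$ in some frame and some chart as in \S1.1.

\begin{lemma}\label{normal}
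Let $s$ be a transverse section of a rank two bundle $E$, with zero set $S_1$. Let $A:\D\to E$ be a bundle map such that $\det A|_{S_1}$ vanishes transversally along $C$. Then, near $S_1$, the section $s\wedge A$ cuts out a clean pair $(S_1,S_2)$ with $S_1\cap S_2=C$. Along $C$, the image of $TS_2$ in the normal bundle of $S_1$ is the kernel of $d(s\wedge A)$.
\end{lemma}

{\sc Proof.} In frames, $s\wedge A=Ms$ for a matrix $M$ with $\det M=\pm\det A$. There is nothing to prove where $M$ is invertible. At a point of $C$ the rank of $M$ is one, because the zero matrix is a critical point of $\det$. Row and column operations give $M=G\diag(1,x)G'$ nearby, with $G,G'$ invertible. Put $(y_1,y_2)=G's$. By transversality $x,y_1,y_2$ are part of a coordinate system, and $s\wedge A=G\cdot(y_1,xy_2)$. $\Box$

\medskip
So the loci of a generic field form a clean pair, which $\delta_2$ cuts out.

{\sc Remark.} The line bundle containing $\det A$ has first Stiefel--Whitney class $w_1(Q)$. Hence $\Si_1\cap\Si_2$ is dual mod 2 to $w_1(Q)[\Si_1]$. This agrees with \cite{KS}. The preprint version of \cite{KMS} has $w_1(\D)$ as the first factor.

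\medskip
For computations we straighten a nonvanishing section of $\D$ and write $\D=\langle\partial_u,X\rangle$ with $du(X)=0$. A dot denotes $\partial_u$. Then $\delta_1=\dot X\bmod\D$, and the components of $\delta_2$ on $\partial_u$ and $X$ are
\begin{equation}\label{coords}
f_1=\det(X,\dot X,\ddot X),\qquad f_2=\det(X,\dot X,[X,\dot X]),
\end{equation}
with determinants taken in the level sets of $u$. Call a point of $\Si_2\setminus\Si_1$ {\sc characteristic} if $T\Si_2\subset\D^2$ there.

\begin{lemma}\label{generic}
(i) At a point of $\Si_2\setminus\Si_1$ the form $d\delta_2(v)(v')$ on $\D$ is symmetric.

(ii) Generic fields form an open dense set, and nearby generic fields have ambient isotopic pairs $(\Si_1,\Si_2)$.

(iii) For a dense set of generic fields, $\D^4=TQ$ and the characteristic points do not accumulate outside $\Si_1$.
\end{lemma}

{\sc Proof.} (i) Choose a 1-form $\alpha$ with kernel $\D^2$ such that $\delta_2(X_j)=\alpha([X_j,Y])$. At the given point $[X_j,Y]\in\D^2$, and $d\alpha$ vanishes on $\D^2$. Therefore $X_i\,\alpha([X_j,Y])=\alpha([X_i,[X_j,Y]])$ there. This is symmetric in $i,j$ by the Jacobi identity.

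(ii), (iii) Center the coordinates at a point, and add $\int_0^uT\,du$ to $X$, where $du(T)=0$ and $T$ has homogeneous polynomial coefficients of degree $k$. This adds $T$ to $\dot X$ and changes $X$ only at order $k+1$. At the point:
\begin{itemize}
\item for $k=0$ it changes $\delta_1$ arbitrarily;
\item for $k=1$ it fixes $\delta_1$ and changes $A$ arbitrarily;
\item for $k=2$ it fixes both, adds $\delta_1\wedge d^2T(n,v)$ to $d\delta_2(n)(v)$, and adds $d^2T(X_i,X_j)$ to $[X_i,[X_j,Y]]$.
\end{itemize}
Hence, in the space of jets, the conditions $\delta_1=0$, $\ \delta_1=\det A=0$, and $\delta_1=A=0$ have codimensions $2$, $3$ and $6$. Where $\delta_1\ne0$, the condition $\delta_2=0$ has codimension $2$, and $d\delta_2$ is subject only to (i). Requiring also that $d\delta_2|_{\D^2}$ have rank at most one gives codimension $4$. The condition $\D^4\neq TQ$ has codimension at least $5$. Thom's transversality theorem now gives both density statements.

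Conditions (G1) and (G2) are open, and by Lemma \ref{normal} they imply (G3) near $\Si_1$. The charts in that lemma vary smoothly with $\D$. So a short path of fields consists of generic fields and gives a smooth family of clean pairs. The vector fields which generate its motion in the charts patch together to give an ambient isotopy. $\Box$

\subsection{Formal Engel structures}

A {\sc formal Engel structure} is a flag $W\subset\D\subset H\subset TQ$ with isomorphisms $\Lambda^2\D\cong H/\D$ and $\Lambda^2(H/W)\cong TQ/H$. This is the same as a plane field with nowhere zero sections $s_1$ of $E_1$ and $s_2$ of $E_2$: take $H/\D=\operatorname{im}s_1$ and $W=\ker s_2$. For an Engel structure $s_i=\delta_i$. We use the nonparametric case of \cite[Theorem 1.1]{PV}.

\medskip
{\bf Extension Theorem} (del Pino--Vogel). {\it Let $M$ be a 4-manifold, possibly with boundary, and let $U$ be a closed subset with $M\setminus U$ connected. A formal Engel structure which is Engel near $U$ and contains an overtwisted disc in $M\setminus U$ is homotopic, relative to a neighborhood of $U$, to an Engel structure.}

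\medskip
The overtwisted disc is a certain Engel structure on the 4-ball. It can be inserted into any formal Engel structure by a homotopy supported in a ball. Indeed $GL(4,\R)$ acts transitively on the formal Engel structures on $\R^4$, so the disc can be embedded so that the two formal structures agree at its center.

\section{Obstruction theory and proofs.}

Fix a clean pair, and let $\nu$ be the normal bundle of $S_1$. A {\sc triple} $(\D,s_1,s_2)$ consists of a plane field, a transverse section $s_1$ of $E_1$ with zero set $S_1$, and a section $s_2$ of $E_2$ which cuts out the pair. It is {\sc holonomic} where $s_i=\delta_i(\D)$ for $i=1,2$.

A triple determines co-orientations $o_1$ and $o$. It also determines a bundle map $P:\D|_{S_1}\to\nu$ by
\begin{equation}\label{P}
ds_2(n)(v)=ds_1(n)\wedge ds_1(Pv).
\end{equation}
This map is invertible off $C$, and equals $\diag(1,x)$ in suitable frames near a point of $C$. Let $p:\D|_{S_1}\to\nu$ be the projection. By (\ref{deriv}), a holonomic triple has $P=p$.

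Automorphisms $g$ of the vector bundle $TQ$ act on triples. They preserve the zero sets and replace $P$ by $Pg^{-1}$. Every homotopy of $\D$ is induced by a path of automorphisms, equal to the identity where the homotopy is stationary. Whenever we move $\D$, we carry $s_1$ and $s_2$ along in this way.

We first interpret (a), (b) and (c) in terms of triples. We then make a triple holonomic near $S_1$, next near $S_2$, and finally everywhere.

\subsection{The topological conditions}

\begin{lemma}\label{ab}
A triple $(\D_0,s_1,s_2)$ inducing $o_1$ and $o$ exists if and only if (a) and (b) of Theorem \ref{general} hold.
\end{lemma}

{\sc Proof.} We treat $s_2$. The argument for $s_1$ is the same, with no curve $C$.

The 2-simplices of a generic triangulation miss $C$. Counting the zeros of $s_2$ on them gives both the Euler cocycle and the intersection cocycle of $(S,o)$. So (b) is necessary, as in \cite{KMS}.

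For the converse we build a bundle $E'$ with a section $s'$ cutting out the pair. Using a spray tangent to both surfaces, identify a neighborhood of $C$ with a sum of line bundles $\lambda_0\oplus\lambda_1\oplus\lambda_2$, with fiber coordinates $x,y_1,y_2$, so that $S_1=\lambda_0$ and $S_2=\lambda_2$. There take
$$E'=\lambda_1\oplus(\lambda_0\otimes\lambda_2),\qquad s'=(y_1,x\otimes y_2).$$
Near the rest of $S$ take the pulled back normal bundle with its tautological section. On the overlap both sections are transverse with the same zero set. By Hadamard's lemma the two models are isomorphic near $S$, and we glue them.

The co-orientation $o$ identifies $\Z_{E'}$ with $\Z_{\D_0}$ on $S\setminus C$. This identification extends over $C$ precisely because $o$ is alternating. Off $S$, the section $s'$ then splits $E'$ as $\R\oplus\Lambda^2\D_0$. So $E'$ and $s'$ extend to $Q$ with no new zeros. By the first part of the proof and (b), $e(E')=e(E_2)$. Rank two bundles with a given orientation system are classified by their Euler class. Hence $E'\cong E_2$ compatibly with orientations, and $s'$ gives $s_2$. $\Box$

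\begin{lemma}\label{c}
A triple can be moved by a path of automorphisms to one with $P=p$ if and only if (c) of Theorem \ref{general} holds.
\end{lemma}

{\sc Proof.} Split $TQ|_{S_1}=TS_1\oplus\nu$. The problem is to deform the inclusion $\iota_0:\D|_{S_1}\to TQ|_{S_1}$, through monomorphisms, to one of the form $\iota_1=(R,P)$. Some such $\iota_1$ exists. We only need $R$ to be nonzero on the line bundle $\ker P$ over $C$, and a rank two bundle over a curve has a nowhere zero section.

The space $\mathcal V$ of injective linear maps $\R^2\to\R^4$ is simply connected, and $\pi_2\mathcal V=\Z$. A generator is obtained by fixing the image of the first basis vector and letting the second run over the unit sphere of a complement. The cokernel bundle over this sphere is $TS^2$. On a component $F$ of $S_1$ we can therefore make $\iota_0$ agree with $\iota_1$ outside a small disc. What remains is a difference $k\in\pi_2\mathcal V$.

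Suppose $F$ meets $C$. Center the disc on $C$, and take frames in which $P=\diag(1,x)$, with $v_1,v_2$ the frame of $\D$. Modulo $\iota_1(v_1)$, the vector $\iota_1(v_2)$ is $(Rv_2,x)\in\R^3\setminus0$. Change $Rv_2$ inside the disc so that it makes $m$ extra turns along the arc $x=0$. This changes $k$ by $\pm m$, so we can arrange $k=0$.

Suppose $F$ misses $C$. Then every $\iota_1$ is homotopic to $(0,P)$. The cokernels of $\iota_0$ and $\iota_1$ are $N$ and $TF$. Both have orientation system $\Z_{TQ}\otimes\Z_\D$, and their Euler numbers differ by $\pm2k$. Thus $\iota_0$ and $\iota_1$ are homotopic over $F$ exactly when these numbers agree. The second number is $\chi(F)$, and we claim that the first is $F\cdot F$.

For a plane with an area form, the map $n\mapsto n\wedge\cdot\,$ to the dual plane preserves orientation. So by (\ref{P}) the isomorphism $P$ induces $o$. Orient $\nu$ locally, orient $\D$ by $o$, and orient $N$ by $o_1$. Then $\D\oplus N$ has the orientation used in (c), and the cokernel $TF$ is oriented so that $\nu\oplus TF$ agrees with it. Moreover $\Lambda^2\D\cong\Lambda^2N$ along $F$, so rotation by a right angle gives an orientation preserving isomorphism $N\cong E_1$. Finally $ds_1$ identifies $E_1$ with $\nu$. This proves the claim. $\Box$

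\subsection{The field near $S_1$}

We need two devices. The first replaces formal sections by actual ones.

\begin{lemma}\label{glue}
Let $(s,Z)$ be $(s_1,S_1)$, $(s_2,S_1)$ or $(s_2,S)$. Let $s'$ be a section of the same bundle near $Z$, which vanishes where $s$ does and has $ds'=ds$ along $Z$. Then a homotopy of triples, changing only $s$ and only near $Z$, makes $s$ equal to $s'$ near $Z$.
\end{lemma}

{\sc Proof.} By Hadamard's lemma a function vanishing on $\{y_1=xy_2=0\}$ lies in the ideal $(y_1,xy_2)$, and similarly at transverse zeros. With a partition of unity we get $s'=Gs$ for a bundle endomorphism $G$. Along $Z\setminus C$ the map $ds$ is onto, so $G=1$ there. By continuity $G=1$ on $Z$. Use the homotopy $(1+t\rho(G-1))s$, where $\rho$ is a cut-off function supported close to $Z$. $\Box$

\medskip
The second device corrects the jets of $\D$ along a compact surface $S'$ whose tangent plane is nowhere equal to $\D$. Locally choose $\partial_u\in\D$ transverse to $S'$, and coordinates as in (\ref{coords}) with $S'=\{u=w=0\}$. A {\sc correction} adds to $X$ a polynomial in $u,w$ without constant term, whose coefficients are defined on $S'$. It does not change $\D$ along $S'$.

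In each case below, the coefficients are pointwise linear in the error to be removed, and their effect on this error is pointwise linear in them. So after multiplying them by a cut-off function on $S'$, we remove the error on a given disc and create none where there was none. We also cut off in the normal directions, and treat the discs of a finite cover in turn. This removes the error on all of $S'$, without changing $\D$ near the open set where there was no error.

\begin{lemma}\label{nearS1}
Suppose $P=p$. After a homotopy of the triple and an isotopy of $S_2$ fixing $S_1$, the triple is holonomic near $S_1$, and the characteristic points of $\D$ do not accumulate outside $\Si_1(\D)$.
\end{lemma}

{\sc Proof.} Since $p$ has rank at least one, corrections along $S_1$ are available. Adding $uT_0$ to $X$ adds $T_0$ to $\delta_1$ on $S_1$, so we can achieve $\delta_1|_{S_1}=0$. Adding $u^2T_1+uwT_2$ preserves this and adds $2T_1\,du+T_2\,dw$ to $d\delta_1$. So we can achieve $d\delta_1=ds_1$ along $S_1$. Next apply the transversality argument of Lemma \ref{generic} on $Q\setminus S_1$, with a perturbation that is flat along $S_1$. This gives the statement on characteristic points.

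Now $A=ds_1\circ P$ along $S_1$, so (G1) and (G2) hold there. By (\ref{deriv}) and (\ref{P}), $d\delta_2=ds_2$ along $S_1$. Lemma \ref{normal} shows that, near $S_1$, the locus $\Si_2(\D)$ is a surface meeting $S_1$ cleanly along $C$. It determines the same line subbundle $I=\ker ds_2\subset\nu|_C$ as $S_2$ does.

Each of these two surfaces is, near $S_1$, the image of $I$ under some tubular neighborhood map of $S_1$; again use a spray. Uniqueness of tubular neighborhoods gives an isotopy which fixes $S_1$ pointwise, induces the identity on $\nu$, and carries $S_2$ to $\Si_2(\D)$ near $S_1$. Carry $s_2$ along by parallel transport. This does not change $ds_2$ along $S_1$. Finally apply Lemma \ref{glue} to $s_1$ and to $s_2$. $\Box$

\subsection{The field near $S_2$}

Start with the triple given by Lemma \ref{nearS1}. Choose a compact subsurface $B\subset S_2$ which is a neighborhood of $C$, lies in the holonomic region, and has no characteristic point on its boundary. Let $S'$ be the closure of $S_2\setminus B$. All changes in this subsection are relative to a neighborhood of $S_1\cup B$.

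Along $S'$ put $\psi=ds_2$, and let $H\supset\D$ be the hyperplane field with $H/\D=\operatorname{im}s_1$. We call $(\D,s_1,\psi)$ the {\sc data} of the triple. Here $s_1\neq0$, and $\psi:TQ\to E_2$ is onto with kernel $TS'$. A homotopy of such data extends to a homotopy of triples: move $\D$ by automorphisms of $TQ$, then multiply $s_1$ and $s_2$ by automorphisms of $E_1$ and $E_2$. A point is characteristic for the data if $TS'\subset H$.

At characteristic points the corrections below are not available, and we insert explicit models there.

\begin{lemma}\label{data}
After a homotopy of the triple, $\psi|_\D$ is symmetric along $S'$ and the data have finitely many characteristic points. Near each of them the data equal $(\D,\delta_1,d\delta_2)$ along $S'$.
\end{lemma}

{\sc Proof.} {\it Step 1: symmetry.} Let $\mathcal V'$ be the space of surjections $\R^4\to(\R^2)^*$, and let $\mathcal V''$ consist of those which are symmetric on $\R^2\subset\R^4$. The space $\mathcal V'$ is obtained from $\R^8$ by removing the origin and the connected manifold of rank one maps $\xi\otimes\eta$, which has codimension three. The hyperplane of symmetric maps meets this manifold, and does so transversally, as one sees by varying $\eta\in(\R^4)^*$. So $\mathcal V'$ and $\mathcal V''$ are both simply connected, and $\mathcal V''$ contains a small linking sphere, which generates $\pi_2\mathcal V'$. Thus the pair $(\mathcal V',\mathcal V'')$ is 2-connected.

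Near $\partial S'$ the map $\psi$ is symmetric on $\D$ by Lemma \ref{generic}(i). Therefore $\psi$ is homotopic through surjections, relative to a neighborhood of $\partial S'$, to some $\psi_1$ which is symmetric on $\D$. By general position $\psi_1|_\D$ is nowhere zero, since its vanishing has codimension three. Write the homotopy as $\psi\circ g_t$, with $g_t$ automorphisms of $TQ$, and act on the triple by $g_t$. In the new triple $\psi|_\D$ is symmetric and nonzero, so $\D\ne TS'$.

{\it Step 2: general position.} For fixed $\D\ne TS'$ and $s_1$, symmetry is one nontrivial linear equation on $\psi$. So the symmetric data with $\D\neq TS'$ at a given point form a manifold $\mathcal A$, and the map sending the data to $H$ is a submersion. Write $H=\ker\alpha$ locally. After a small perturbation within $\mathcal A$, the form $\beta=\alpha|_{TS'}$ has finitely many zeros, all nondegenerate. These are the characteristic points.

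{\it Step 3: models.} Consider
$$\D_\pm=\big\langle\partial_u,\ \partial_x+u\partial_y+(u^3/6+\kappa)\partial_z\big\rangle,\qquad \kappa=yz-x^2y\mp y^3/3.$$
Here $\delta_1\ne0$, and (\ref{coords}) gives $f_1=u$ and $f_2=-(z-x^2\mp y^2)-u^2y/2$. Thus $\Si_2=\{u=0,\ z=x^2\pm y^2\}$. Along it $\D_\pm^2=\ker(dz-\kappa\,dx)$, and this form restricts to $d(x^2\pm y^2)$ plus cubic terms. So the origin is a nondegenerate characteristic point of index $\pm1$. In the basis $(e_1,\dots,e_4)=(\partial_u,\partial_x,\partial_y,\partial_z)$, with dual basis $e^i$ and the induced basis of $\Lambda^2E_1$, the data at the origin are
\begin{equation}\label{model}
\begin{gathered}
\D=\langle e_1,e_2\rangle,\qquad s_1(e_1\wedge e_2)=e_3,\\
\psi(e_1)=e^1,\qquad \psi(e_2)=\psi(e_3)=0,\qquad \psi(e_4)=-e^2.
\end{gathered}
\end{equation}

Our data take this form at any characteristic point $q$. Indeed, choose a basis $e_1,e_2$ of $\D$ with $e_2\in TS'$, a vector $e_3\in TS'$ representing $s_1(e_1\wedge e_2)$, and $e_4\notin H$. Symmetry gives $\psi(e_1)=ae^1$, and $a\neq0$. After adding a multiple of $e_1$ to $e_4$ we have $\psi(e_4)=ce^2$ with $c\ne0$. Multiplying $e_1$ and $e_3$ by $\lambda$, and $e_4$ by $\mu$, turns $(a,c)$ into $(\lambda^3a/\mu,\lambda c)$. This can be made $(1,-1)$.

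Take the model whose index is that of $\beta$ at $q$. Transplant it by a chart which has this basis at $q$ and carries the model's $\Si_2$ to $S'$. Trivialize $\mathcal A$ near $q$. The given data and the model's data are then two maps from a disc to $\mathcal A$ with the same value at $q$. By Step 2, the two components of $\beta$ are part of a coordinate system on $\mathcal A$ near that value. The $\beta$-components of the two maps have nondegenerate zeros of the same index, so they can be joined over a small annulus without further zeros. Interpolate the other coordinates linearly.

The data now agree with the model's near $q$, and there are no new characteristic points. Finally deform $\D$ to the model field near $q$, without changing it along $S'$. $\Box$

\begin{lemma}\label{nearS2}
After a further homotopy the triple is holonomic near $S$.
\end{lemma}

{\sc Proof.} We arrange in turn that, along $S'$,
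$$\delta_1=s_1,\qquad \delta_2=0,\qquad d\delta_2=\psi.$$
All three equations already hold near $\partial S'$ and near the characteristic points. So we only make corrections where $TS'\not\subset H$. The first equation is achieved by adding $uT_0$ to $X$, as in Lemma \ref{nearS1}.

Now $H=\langle\partial_u,X,\dot X\rangle$ along $S'$. Since $TS'\not\subset H$, the plane $\langle X,\dot X\rangle$ is not $TS'$. That is,
$$(Xw,\dot Xw)\ne(0,0).$$
Choose a vector field $Z$, independent of $u$, with $du(Z)=0$ and $\det(X,\dot X,Z)=1$ along $S'$. For $k=1$ and then $k=2$, add to $X$ the field
$$(w^kc_1+uw^kc_2+u^2h)Z.$$
Here $h=h_0$ for $k=1$ and $h=h_1u+h_2w$ for $k=2$, and the $c_i,h_i$ are functions on $S'$. Let $r$ be the distance to $S'$. Both $X$ and $\dot X$ change by $O(r^k)$. By (\ref{coords}), $f_1$ changes by
$$\partial_u^2(u^2h)+O(r^k),$$
and on the hypersurface $u=0$ the function $f_2$ changes by
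$$kw^{k-1}(c_2\,Xw-c_1\,\dot Xw)+O(w^k).$$
We take $(c_1,c_2)$ proportional to $(-\dot Xw,Xw)$.

With $k=1$ we can therefore make $f_1=f_2=0$ on $S'$, keeping $\delta_1=s_1$. With $k=2$ we keep these equations and can give $\partial_uf_1$, $\partial_wf_1$ and $\partial_wf_2$ any values along $S'$. We give them the values prescribed by $\psi$. The difference $\theta=d\delta_2-\psi$ then vanishes on $TS'$ and on $\partial_w$, and $\theta(n)(\partial_u)=0$ for all $n$. Its only remaining component is $\theta(\partial_u)(X)$. Both $\psi$ and $d\delta_2$ are symmetric on $\D$, so this component equals $\theta(X)(\partial_u)=0$.

Finally, deform $s_1$ linearly to $\delta_1$ near $S'$, where it does not vanish, and apply Lemma \ref{glue} to $s_2$. $\Box$

\subsection{Proofs of the theorems}

{\sc Proof of Theorems \ref{oriented} and \ref{general}.} If $\D$ is generic, then by Lemma \ref{normal} its loci form a clean pair and $(\D,\delta_1,\delta_2)$ is a triple with $P=p$. Transport this triple along a homotopy from $\D$ to $\D_0$. Lemmas \ref{ab} and \ref{c} give (a), (b) and (c).

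Conversely, assume these conditions. Lemmas \ref{ab}, \ref{c}, \ref{nearS1}, \ref{data} and \ref{nearS2} give a triple which is holonomic near $S$, with plane field homotopic to $\D_0$, after an isotopy of $S_2$ fixing $S_1$. Off $S$ the triple is a formal Engel structure. Let $M$ be the complement of a small open regular neighborhood of $S$. Its interior is connected, since $S$ has codimension two. Insert an overtwisted disc there, and apply the Extension Theorem with $U=\partial M$.

The resulting field is Engel off $S$, and has $\delta_i=s_i$ near $S$. So it is generic, with $\Si_1=S_1$ and $\Si_2=S_2$. Undoing the isotopy does not change its homotopy class. This proves Theorem \ref{general}.

In the oriented case $E_1\cong N_0$ and $E_2\cong\D_0$. The orientation of $TQ|_F$ in (c) is that of $Q$ exactly when $o=o_1$ on $F$. This gives Theorem \ref{oriented}. $\Box$

\medskip
{\sc Proof of Corollary \ref{first}.} Choose $s_1$ with zero set $S_1$ by Lemma \ref{ab}. Let $S^\pm$ be the two subsurfaces. Neither has a closed component, so near $S^\pm$ there are isometries $A^\pm:\D_0\to E_1$ with determinant $\pm1$. Put $A=\rho A^++(1-\rho)A^-$, where $\rho$ passes from $0$ on the side of $S^-$ to $1$ on the side of $S^+$ within a collar of $C$, crossing $1/2$ transversally along $C$. Then $\det A=2\rho-1$.

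Extend $A$ to a neighborhood of $S_1$. By Lemma \ref{normal}, $s_1\wedge A$ cuts out a clean pair there. Extend it to a section $s_2$ which is transverse off $S_1$. This is a triple, so (a) and (b) hold, and (c) is vacuous. For the last assertions, take $S_1$ empty, or take $S_1$ connected and $C$ the boundary of a disc. $\Box$

\medskip
{\sc Proof of Corollary \ref{disjoint}.} If $\Si_1\cap\Si_2=\emptyset$, then $A$ is invertible along $\Si_1$. So (G1) and (G2) hold, and (G3) holds near $\Si_1$. A perturbation away from $\Si_1$ makes the field generic. Orient each component $F$ of $\Si_1$ by $o_1$, and write $o=\epsilon_Fo_1$ on it. By (b) and (c),
$$\langle e(\D),F\rangle=\epsilon_F\,F\cdot F=\chi(F).$$
Summing over $F$ and using (a), we get $\chi(Q)=\langle e(\D)e(N),Q\rangle=\chi(\Si_1)$.

Conversely, given such a surface $S_1$, choose signs with $\chi(F)=\epsilon_F\,F\cdot F$. The class $e(\D_0)-\sum\epsilon_F[F]$ vanishes on each $F$. The oriented plane bundle with this Euler class therefore has a transverse section with no zeros on $S_1$. Let $S_2$ be its zero set and apply Theorem \ref{oriented}. $\Box$

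\medskip
{\sc Proof of Theorem \ref{three}.} A field with $\Si_2=\emptyset$ is automatically generic. By Theorem \ref{oriented}, a homotopy class contains one if and only if there are disjoint oriented surfaces $F_\pm$, with $F\cdot F=\pm\chi(F)$ on each component of $F_\pm$, whose dual classes $a=[F_+]$ and $b=[F_-]$ satisfy
$$e(N)=a+b,\qquad e(\D)=a-b.$$
For any such surfaces, $a\cdot b=0$, $a^2=\chi(F_+)$ and $b^2=-\chi(F_-)$. The sum of the two oriented plane bundles with Euler classes $a-b$ and $a+b$ thus has
$$w_2=0,\qquad e=\chi(F_+)+\chi(F_-),\qquad p_1=2\chi(F_+)-2\chi(F_-).$$
Oriented rank four bundles over $Q$ are classified by $w_2$, $e$ and $p_1$ \cite{DW}, and $p_1(TQ)=3\sigma(Q)$. So this sum is isomorphic to $TQ$ if and only if $Q$ is spin and $\chi(F_\pm)=2m_\pm$. This proves the first statement.

An oriented surface with Euler characteristic $2m\ge0$ has at least $m$ spherical components. This gives the necessity of the second criterion. For sufficiency take $F_\pm$ to be the union of the given spheres of square $\pm2$. $\Box$

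\medskip
{\sc Proof of Corollary \ref{exotic}.} For a symplectic $Q$ we have $m_+=c_1^2/8$. If this is positive, Theorem \ref{three} requires an embedded sphere of square $2$. When $b^+>1$, a sphere of positive square forces all Seiberg--Witten invariants to vanish \cite{FS}, whereas a symplectic manifold has a nonzero one \cite{T}.

The manifold $\#_n(S^2\times S^2)$ is spin, with $m_\pm=(n+1)/2$. For odd $n$, take the diagonal and the antidiagonal in $(n+1)/2$ of the summands. Symplectic manifolds homeomorphic to $\#_n(S^2\times S^2)$ exist for all large odd $n$ by \cite{Park}, and for all odd $n\ge11$ by \cite[Theorem A]{BH}. They have $b^+=n$ and $c_1^2=4n+4$. They are simply connected, so every plane field on them is orientable. $\Box$

\medskip
{\sc Remark.} By \cite{DW}, a homeomorphism between these two manifolds is covered by an isomorphism of tangent bundles. So the open, diffeomorphism invariant relation $\D^3=TQ$ has formal solutions on the symplectic one, but no actual solutions. The existence $h$-principle therefore fails for this relation, although it holds for the stronger Engel relation.

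\section{Open problems.}

We have prescribed the loci defined by the growth vector. Zhitomirskii's stratification also contains a curve in $\Si_2$, along which the symmetric form of Lemma \ref{generic}(i) degenerates.

\medskip
{\sc Problem 1.} Which curves in $\Si_2$ arise in this way, once $\Si_1$ and $\Si_2$ are fixed?

\medskip
Our argument proves existence only. In one-parameter families there are points where $\D=T\Si_2$, which the models of Lemma \ref{data} do not cover.

\medskip
{\sc Problem 2.} When are two generic fields with the same loci homotopic through generic fields with these loci?

\end{document}
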